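\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\bd}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CAT}{\mathrm{CAT}}

\title{Gelfand pairs and transitivity on apartments\\ of Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a locally compact group with a proper type-preserving action on a locally finite thick Euclidean building. Caprace and Ciobotaru proved that three properties are equivalent: strong transitivity on the building, strong transitivity at infinity, and cocompactness together with the Gelfand property for the stabilizer of a special vertex. We give a short, elementary proof. The Gelfand property yields transitivity on apartments by the $\CAT(0)$ midpoint inequality, and transitivity on apartments yields strong transitivity by Baire's theorem.
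\end{abstract}

\section{Introduction}

A locally compact group $G$ and a compact subgroup $K$ form a \textbf{Gelfand pair} when convolution is commutative on the space $C_c^K(G)$ of continuous $K$-bi-invariant functions with compact support. A classical source of examples is provided by groups whose action on a Euclidean building is \textbf{strongly transitive}, that is, transitive on the pairs formed by an apartment and one of its chambers. Caprace and Ciobotaru discovered that cocompact actions on such buildings produce no further examples. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{CC}}]\label{thm:main}
Let $\Delta$ be a locally finite thick Euclidean building, and let $G$ be a locally compact group with a continuous, proper, type-preserving action on $\Delta$. Let $K$ be the stabilizer of a special vertex. The following conditions are equivalent.
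\begin{enumerate}[(i)]
\item The action on $\Delta$ is strongly transitive.
\item The action on the spherical building at infinity $\bd\Delta$ is strongly transitive.
\item The action on $\Delta$ is cocompact and $(G,K)$ is a Gelfand pair.
\end{enumerate}
\end{theorem}

That (i) implies (ii) and (iii) is classical; for the latter see \cite[Corollary~4.2.2]{Mat}. The proof of the converses in \cite{CC} constructs strongly regular hyperbolic elements, analyses their dynamics at infinity, and uses panel trees, a Levi decomposition, and the theorem of Caprace and Monod on fixed points of unimodular groups \cite[Theorem~M]{CM13}.

Both converses have been revisited since. Kramer and Schillewaert \cite{KS} proved that (ii) implies (i) without assuming local finiteness or properness, by decomposing the stabilizer of a chamber at infinity; the case of locally finite trees goes back to Burger and Mozes \cite[Lemma~3.1.1]{BM}. Concerning (iii), Monod \cite{Mon} used the Furstenberg boundary and the Markov--Kakutani theorem to show that every Gelfand pair has a decomposition $G=KP$ with $P$ amenable. Combining this with \cite[Theorem~M]{CM13} and the indiscrete Bieberbach theorem \cite{CM15}, he classified the geodesically complete proper $\CAT(0)$ spaces on which a Gelfand pair acts cocompactly. For trees, under a transitivity assumption on vertices, a direct argument with Hecke operators appears in \cite[Lemma~A.3]{HM}.

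None of these results or tools is needed below, where we rely only on textbook properties of buildings and $\CAT(0)$ spaces. We reduce both converses to the following criterion, which contains the implication from (ii) to (i).

\begin{theorem}\label{thm:apt}
Let $G$ and $\Delta$ be as in Theorem~\ref{thm:main}. If $G$ is transitive on the set of apartments of $\Delta$, then it is strongly transitive on $\Delta$.
\end{theorem}

The Gelfand property gives transitivity on apartments through a statement in which buildings play no role.

\begin{proposition}\label{prop:lines}
Let a locally compact group $G$ act continuously, properly and cocompactly by isometries on a proper $\CAT(0)$ space $X$. Assume that the stabilizer $K$ of some point $o$ is open and that $(G,K)$ is a Gelfand pair. If $\ell,\ell'\colon\RR\to X$ are geodesic lines with $\ell(-\infty)=\ell'(-\infty)$, then some element of $G$ fixes $\ell(-\infty)$ and sends $\ell(+\infty)$ to $\ell'(+\infty)$.
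\end{proposition}

The idea is that commutativity allows one to exchange the two halves of a long segment, and that in a $\CAT(0)$ space this exchange hardly moves the midpoint. So the second half is, up to a small error, a $G$-translate of the first. Two segments with the same first half must then have nearly equivalent second halves.

Some ingredients are borrowed. As in \cite{CC}, commutativity enters only through the identity $KaKbK=KbKaK$. The construction of a reflection from three half-apartments, at the end of Section~\ref{sec:apt}, is taken from \cite[Lemma~3.5]{CC} and is also used in \cite{KS}. The compactness argument that concludes the proof of Proposition~\ref{prop:lines} is similar to that of \cite[Proposition~7.1]{CM09}.

\medskip
Section~\ref{sec:charts} fixes notation and records two standard facts on gluing half-apartments. Theorem~\ref{thm:apt} is proved in Section~\ref{sec:apt}. Section~\ref{sec:gelfand} contains the proof of Proposition~\ref{prop:lines} and ends with that of Theorem~\ref{thm:main}. For completeness, we also prove the classical implications there.

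\section{Charts and half-apartments}\label{sec:charts}

\subsection{Conventions}

As in \cite{CC}, the building $\Delta$ carries its $\CAT(0)$ metric and its complete system of apartments. It may be reducible, in which case its cells are products of simplices. We write $\Sigma$ for its Coxeter complex and $W$ for its affine Weyl group. By a \textbf{half-space} we mean a closed half-space of $\Sigma$ bounded by a wall.

A \textbf{chart} is a type-preserving isomorphism from $\Sigma$ onto an apartment of $\Delta$. On the set $\cA$ of charts, $G$ acts on the left and $W$ acts on the right. The charts with a given image form one $W$-orbit. Hence $G$ is strongly transitive on $\Delta$ exactly when it is transitive on $\cA$.

We use the following facts from \cite[\S5.1, \S5.5, \S11.7 and \S11.8]{AB}.
\begin{enumerate}
\item[(B1)] The Weyl distance between the ends of a gallery of reduced type is the element of $W$ represented by that type. Any map from a set of chambers of $\Sigma$ to the chambers of $\Delta$ which preserves Weyl distances extends to a chart.
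\item[(B2)] Given a point $x\in\Delta$ and a chamber $c$ of $\bd\Delta$, there is an apartment $A$ with $x\in A$ and $c\subset\bd A$. Two apartments whose boundaries share a chamber have a sector in common.
\item[(B3)] The map $A\mapsto\bd A$ is a bijection from the apartments of $\Delta$ to those of $\bd\Delta$. Any two chambers of $\bd\Delta$ lie in the boundary of some apartment, which is unique if they are opposite.
\end{enumerate}
In a $\CAT(0)$ space, the distance between two geodesics is a convex function of time, and Busemann functions are convex and $1$-Lipschitz. Moreover, the midpoint $m$ of a segment $[x,z]$ satisfies
\begin{equation}\label{eq:CN}
d(q,m)^2\le \tfrac12 d(q,x)^2+\tfrac12 d(q,z)^2-\tfrac14 d(x,z)^2
\end{equation}
for every point $q$. See \cite[Chapters~II.1, II.2 and II.8]{BH}.

\subsection{Gluing and branching}

\begin{lemma}\label{lem:local}
A type-preserving cellular map $\Sigma\to\Delta$ is a chart provided that it never identifies two adjacent chambers.
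\end{lemma}

\begin{proof}
Such a map sends a minimal gallery to a gallery of the same reduced type. By (B1) it preserves Weyl distances and is a chart.
\end{proof}

The next lemma expresses that $\Delta$ branches along every wall.

\begin{lemma}\label{lem:branch}
Let $f$ be a chart, $E$ a half-space and $r$ the reflection in the wall of $E$. There are charts $h,h'$ such that
\[
h=f \text{ on } E,\qquad h'=h \text{ on } r(E),\qquad h'=fr \text{ on } E.
\]
In particular $f(r(E))\cup h(r(E))=h'(\Sigma)$ is an apartment.
\end{lemma}

\begin{proof}
Pick a chamber $C\subset E$ adjacent to $r(C)$. By thickness, the common panel of $f(C)$ and $f(r(C))$ lies in a third chamber $D$. Consider the map which agrees with $f$ on the chambers of $E$ and sends $r(C)$ to $D$. A minimal gallery from a chamber of $E$ to $C$ stays in $E$, and remains minimal when $r(C)$ is appended. The image of the resulting gallery is a gallery of the same type. By (B1), our map preserves Weyl distances and extends to a chart $h$.

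The set where $f=h$ is convex, contains $E$ and misses the interior of $r(C)$, so it equals $E$. The two formulas for $h'$ agree on the wall, and thus define a map on $\Sigma$. A pair of adjacent chambers separated by the wall has the form $C',r(C')$ with $C'\subset E$, and its images $f(r(C'))$ and $h(r(C'))$ under $h'$ are distinct. So $h'$ is a chart by Lemma~\ref{lem:local}.
\end{proof}

\section{From transitivity on apartments to strong transitivity}\label{sec:apt}

In this section $G$ and $\Delta$ satisfy the hypotheses of Theorem~\ref{thm:apt}. We write $f\sim f'$ when two charts lie in the same $G$-orbit, and we fix a vertex $o$ of $\Delta$.

\subsection{Orbits of charts are open}

Give $\cA$ the metrizable topology in which $f_n\to f$ means that $f_n$ eventually agrees with $f$ on each ball. Since $\Delta$ is locally finite, the charts with a prescribed value at a given vertex form a compact open set. In particular $\cA$ is locally compact.

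\begin{lemma}\label{lem:open}
The $G$-orbits in $\cA$ are open. Moreover, there is $R>0$ such that $f\sim f'$ whenever the charts $f,f'$ agree on a ball $B(v,R)$ with $f(v)\in G(o)$.
\end{lemma}

\begin{proof}
If $g_nf\to f'$, then by properness $(g_n)$ has a cluster point $g$, and $gf=f'$. So the orbits are closed. As $G$ is transitive on apartments, the countable group $W$, which acts on $\cA$ by homeomorphisms, permutes the $G$-orbits transitively. By Baire's theorem one orbit has an interior point. That orbit is open, and hence so are all the others.

Let $v_0$ be a vertex of $\Sigma$ of the same type as $o$. The compact set of charts sending $v_0$ to $o$ is covered by the open $G$-orbits. By the Lebesgue number lemma, there is $R$ such that two of these charts are equivalent as soon as they agree on $B(v_0,R)$. In general, if $f(v)=g(o)$, then $v=w(v_0)$ for some $w\in W$, and we apply this to $g^{-1}fw$ and $g^{-1}f'w$.
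\end{proof}

\subsection{Charts sharing a half-space}

\begin{lemma}\label{lem:half}
If two charts $f,f'$ agree on a half-space $E$, then $f\sim f'$.
\end{lemma}

\begin{proof}
We shall modify both charts deep inside $E$, so that their common part passes through $G(o)$.

For $n\geq1$, choose a half-space $E_n\subset E$ at distance more than $R+n$ from the wall of $E$, and let $F_n$ be the half-space opposite $E_n$. Lemma~\ref{lem:branch} gives a chart $h_n$, equal to $f$ on $F_n$, such that $f(E_n)\cup h_n(E_n)$ is an apartment. Since $G$ is transitive on apartments, every apartment meets $G(o)$. So one of the charts $f,h_n$, which we call $f_n$, sends some vertex $v_n\in E_n$ into $G(o)$.

On the strip $E\cap F_n$ we have $f_n=f=f'$. We may therefore define
\[
f'_n=f_n \text{ on } E,\qquad f'_n=f' \text{ on } F_n.
\]
Two adjacent chambers lie both in $E$ or both in $F_n$, so $f_n'$ is a chart by Lemma~\ref{lem:local}. As $B(v_n,R)\subset E$, Lemma~\ref{lem:open} gives $f_n\sim f'_n$.

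Each ball is eventually contained in $F_n$, so $f_n\to f$ and $f_n'\to f'$. The orbits being open, we get $f\sim f_n\sim f'_n\sim f'$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apt}]
Let $f$ be a chart and $r\in W$ a reflection. With $h,h'$ as in Lemma~\ref{lem:branch}, three applications of Lemma~\ref{lem:half} give $f\sim h\sim h'\sim fr$. Since reflections generate $W$, all charts with the same image are equivalent. As $G$ is transitive on apartments, it is transitive on $\cA$.
\end{proof}

\section{Gelfand pairs and geodesic lines}\label{sec:gelfand}

Here $K=G_o$ is a compact open subgroup and $\mu$ is the left Haar measure with $\mu(K)=1$. Convolution is given by
\[
(\phi*\psi)(x)=\int_G\phi(xg)\psi(g^{-1})\,d\mu(g).
\]

\subsection{Exchanging two segments}

\begin{lemma}\label{lem:swap}
Under the hypotheses of Proposition~\ref{prop:lines}, for all $x,y,z\in G(o)$ there is $g\in G$ such that $g(y)=x$ and $d(g(z),z)=d(x,y)$.
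\end{lemma}

\begin{proof}
We may assume that $x=o$, and write $y=a(o)$ and $z=ab(o)$ with $a,b\in G$. Since $K$ is open, the function $\mathbf 1_{KaK}*\mathbf 1_{KbK}$ is non-zero exactly on $KaKbK$. Commutativity thus gives $KaKbK=KbKaK$, so that $ab=k_1bk_2ak_3$ with $k_1,k_2,k_3\in K$. The element $g=k_1a^{-1}$ sends $y$ to $o$, and
\[
d(g(z),z)=d\big(k_1bk_2(o),\,k_1bk_2a(o)\big)=d(o,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lines}]
Let $n\geq2$ be an integer. All implied constants below are independent of $n$. By cocompactness, there are points $x,y,z,z'\in G(o)$ within distance $O(1)$ of
\[
\ell(-n-n^2),\qquad \ell(-n),\qquad \ell(-n+n^2),\qquad \ell'(-n+n^2)
\]
respectively. Since $\ell(-\infty)=\ell'(-\infty)$, the points $x$ and $y$ are also within $O(1)$ of $\ell'(-n-n^2)$ and $\ell'(-n)$.

Take $g$ as in Lemma~\ref{lem:swap}. Then $d(x,g(z))=d(y,z)$ and $d(g(z),z)=d(x,y)$. So both $y$ and $g(z)$ are at distance $n^2+O(1)$ from each of $x$ and $z$, while $d(x,z)=2n^2+O(1)$. By \eqref{eq:CN}, both are within $O(n)$ of the midpoint of $[x,z]$. Hence $d(g(z),y)=O(n)$.

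The same reasoning for $x,y,z'$ gives $g'\in G$ with $g'(y)=x$ and $d(g'(z'),y)=O(n)$. The element $k_n=(g')^{-1}g$ therefore satisfies
\[
k_n(y)=y\qquad\text{and}\qquad d(k_n(z),z')=d(g(z),g'(z'))=O(n).
\]
Consequently the convex function $\delta_n(t)=d(k_n\ell(t),\ell'(t))$ is $O(1)$ at $t=-n$ and $O(n)$ at $t=-n+n^2$. For $t\in[-n,n]$ it follows that
\[
\delta_n(t)\le \delta_n(-n)+\frac{2n}{n^2}\,\delta_n(-n+n^2)=O(1).
\]
Taking $t=0$ and using properness, we see that $(k_n)$ has a cluster point $k\in G$. Then $d(k\ell(t),\ell'(t))$ is bounded on all of $\RR$, which means that $k\ell(\pm\infty)=\ell'(\pm\infty)$.
\end{proof}

\subsection{The classical direction}

The following proof is a form of the usual one, which rests on the Iwasawa decomposition and the injectivity of the Satake transform \cite{Sat}.

\begin{lemma}\label{lem:classical}
In the setting of Theorem~\ref{thm:main}, if $G$ is strongly transitive on $\Delta$, then $(G,K)$ is a Gelfand pair.
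\end{lemma}

\begin{proof}
Let $o$ be the special vertex with stabilizer $K$, and let $\xi\in\bd\Delta$. We first check that $G=G_\xi K$. Given $y\in G(o)$, use (B2) to find apartments $A\ni o$ and $A'\ni y$ whose boundaries share a chamber containing $\xi$. Their intersection contains a sector, hence a vertex $v$ of the same type as $o$. The translations in $W$ are transitive on the special vertices of a given type. By strong transitivity, the corresponding translations of $A$ and $A'$ are induced by elements of $G$, and these fix $\xi$. So $o$, $v$ and $y$ lie in one $G_\xi$-orbit, as required.

Let $\beta$ be the Busemann function of $\xi$ vanishing at $o$. For $t\in\RR$, the function $u(g)=e^{-t\beta(g(o))}$ satisfies
\[
u(pgk)=u(p)u(g)\qquad (p\in G_\xi,\ g\in G,\ k\in K).
\]
For $\phi\in C_c^K(G)$, we likewise have $(u*\phi)(pk)=u(p)\,(u*\phi)(1)$. As $G=G_\xi K$, the function $u*\phi$ is a scalar multiple of $u$. Therefore $u*\theta=0$ for every commutator $\theta=\phi*\psi-\psi*\phi$ in $C_c^K(G)$. Evaluating at the identity, we obtain
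\begin{equation}\label{eq:sum}
\sum_{gK\in G/K}\theta(g^{-1})\,e^{-t\beta(g(o))}=0
\end{equation}
for all $t$ and $\xi$, the sum being finite.

Suppose that $\theta\ne0$. Among the points $g(o)$ with $\theta(g^{-1})\neq0$, let $y$ be one at maximal distance $s$ from $o$. Choose for $\xi$ the endpoint of a ray from $o$ through $y$, so that $\beta(y)=-s$. Any other point $y'$ with $d(o,y')\le s$ has $\beta(y')>-s$. Otherwise the midpoint $m$ of $[y,y']$ would satisfy $\beta(m)\le-s$ by convexity and $d(o,m)<s$ by \eqref{eq:CN}, although $\beta$ is $1$-Lipschitz. So the term of \eqref{eq:sum} corresponding to $y$ dominates the others as $t\to+\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) $\Rightarrow$ (ii): The group $G$ is transitive on apartments, and the stabilizer of an apartment $A$ induces the whole Weyl group on it. The latter is transitive on the chambers of $\bd A$, so (ii) follows from (B3).

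\medskip\noindent
(ii) $\Rightarrow$ (i): By (B3), the group $G$ is transitive on the apartments of $\Delta$. Apply Theorem~\ref{thm:apt}.

\medskip\noindent
(i) $\Rightarrow$ (iii): The action is transitive on chambers, hence cocompact. Apply Lemma~\ref{lem:classical}.

\medskip\noindent
(iii) $\Rightarrow$ (i): Let $A,A'$ be apartments whose boundaries share a chamber $c$. Choose geodesic lines $\ell$ in $A$ and $\ell'$ in $A'$ such that $\ell(-\infty)=\ell'(-\infty)$ is an interior point of $c$. Their other endpoints are interior to the chambers of $\bd A$ and $\bd A'$ opposite $c$. By (B3), the element of $G$ provided by Proposition~\ref{prop:lines} maps $A$ to $A'$.

For two arbitrary apartments, (B3) provides a third whose boundary shares a chamber with the boundary of each. Thus $G$ is transitive on apartments, and Theorem~\ref{thm:apt} gives (i).
\end{proof}

\end{document}
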